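\documentclass{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\undk}{\underline{k}}
\newcommand{\overk}{\overline{k}}
\newcommand{\undpi}{\underline{\pi}}
\newcommand{\undR}{\underline{R}}
\newcommand{\Hk}{H\undk}
\newcommand{\Hd}{H\overk}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tE}{\widetilde{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\title[When the cohomology of a point is self-injective]{When the $RO(G)$-graded cohomology of a point is self-injective}
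\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a field of characteristic $p$ and let $G$ be a finite group with Sylow $p$-subgroup $P$. We prove that the $RO(G)$-graded Bredon cohomology ring of a point with constant $\undk$-coefficients is self-injective if and only if $P$ is cyclic with $|N_G(P):C_G(P)|\leq 2$, or $P$ is a dihedral $2$-group, or $P$ has order $p$. The Mackey functor valued ring is self-injective exactly in the first two cases. The third case contains infinitely many self-injective rings for which $\Hk$ is not Anderson self-dual.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We determine all finite groups $G$ and all fields $k$ for which the $RO(G)$-graded Bredon cohomology of a point, with coefficients in the constant Mackey functor $\undk$, is self-injective. We do this both for the ring $\pi_\bigstar^G(\Hk)$ and for the graded Green functor $\undpi_\bigstar^G(\Hk)$. The two answers are different.

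The first example was $G=C_2$ and $k=\F_2$, due to May \cite{May} for the ring and to Raies \cite{Raies} for the Green functor. Hogle, May and Zou \cite{HMZ} showed that for finite $k$ both forms of self-injectivity follow from Anderson self-duality of $\Hk$, and deduced them for the finite subgroups of $SO(3)$. Kong, Krause, Liu, Shi and Xu \cite{KKLSX} classified the groups for which $H\underline{\Z}$ or $H\underline{\F}_2$ is Anderson self-dual. In particular, they proved that $\pi_\bigstar^G(H\underline{\F}_2)$ is self-injective whenever the Sylow $2$-subgroups of $G$ are cyclic or dihedral.

These results give sufficient conditions for self-injectivity. There are two obstacles to reversing them. A self-injective graded ring need not be a shift of its linear dual, and the functor $\pi_\bigstar^G$ need not detect equivalences of $\Hk$-modules. The second obstacle turns out to produce a new family of examples.

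\begin{mainthm}[cf.\ Theorem \ref{thm:ring}]\label{A}
Let $k$ be a field of characteristic $p$ and let $G$ be a finite group with Sylow $p$-subgroup $P$. The ring $\pi_\bigstar^G(\Hk)$ is self-injective if and only if one of the following holds:
\begin{enumerate}[\upshape (I)]
\item $P$ is cyclic and $|N_G(P):C_G(P)|\leq 2$;
\item $p=2$ and $P$ is dihedral;
\item $P$ has order $p$.
\end{enumerate}
In each case the ring is isomorphic, as a module over itself, to a shift of its graded $k$-linear dual.
\end{mainthm}

Here $C_2\times C_2$ counts as dihedral, and $P$ is trivial if $p=0$. For the Green functor, we prove that the criterion of \cite{HMZ} is necessary as well as sufficient. Write $\overk$ for the $k$-linear dual of $\undk$.

\begin{mainthm}[cf.\ Theorem \ref{thm:green}]\label{B}
With $k$, $G$ and $P$ as above, the following are equivalent:
\begin{enumerate}[\upshape (a)]
\item the graded Green functor $\undpi_\bigstar^G(\Hk)$ is self-injective;
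\item the ring $\undpi_\bigstar^G(\Hk)(G/H)$ is self-injective for all $H\leq G$;
\item $\Hd\simeq\Sigma^\beta\Hk$ for some $\beta\in RO(G)$;
\item condition \textup{(I)} or \textup{(II)} holds.
\end{enumerate}
For finite $k$, condition \textup{(c)} says that $\Hk$ is Anderson self-dual.
\end{mainthm}

For example, take $k=\F_p$ with $p\geq5$. The ring is self-injective for the symmetric group $S_p$, although $\Hk$ is not Anderson self-dual. It is not self-injective for $C_p\times C_p$, nor for the Frobenius group $C_{p^2}\rtimes C_{p-1}$.

The main new points are the necessity statement in Theorem \ref{A}, the family (III), and the implications (a)$\Rightarrow$(d) and (b)$\Rightarrow$(d). Most of the work goes into the first of these. We use self-injectivity to find a best approximation $\Sigma^\beta\Hk\to\Hd$. At each subgroup $C$ of order $p$, its cofiber is a Postnikov section of the Tate construction $k^{tC}$, and we show that this section has no $N_G(C)/C$-cohomology. This determines $\dim\beta^C$ and, for odd $p$, forces $G$ to induce reflections on its subgroups $C_p\times C_p$. Outside (I)--(III), no virtual representation $\beta$ meets these constraints.

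\subsection{Acknowledgments}
This paper builds on \cite{HMZ} and \cite{KKLSX}. The passage from self-duality to self-injectivity is taken from \cite{HMZ}. For $k=\F_2$ the equivalence (c)$\Leftrightarrow$(d) is a theorem of \cite{KKLSX}. For odd $p$, condition (I) is the $p$-primary part of their integral criterion, and our proof of (c)$\Leftrightarrow$(d) follows their strategy of Sylow detection, realization of representations, and subgroup obstructions. The list of minimal excluded $p$-groups is the one used by Bouc, Stancu and Webb \cite{BSW}.

\subsection{Organization}
Section \ref{sec:prelim} collects background and some lemmas about finite groups. Section \ref{sec:rings} contains the algebra of self-injective rings. In Section \ref{sec:duality} we construct the dualities in cases (I)--(III). In Section \ref{sec:main} we exclude all other groups and give examples.

\subsection{Notation}
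Throughout, $G$ is a finite group, $k$ is a field of characteristic $p$, and $P$ is a Sylow $p$-subgroup of $G$. The trivial group is $e$. We abbreviate
\[
\undR=\undpi_\bigstar^G(\Hk),\qquad R=\undR(G/G)=\pi_\bigstar^G(\Hk).
\]
Every level $\undR(G/H)$ is graded on $RO(G)$. Modules and ideals are graded. The dimension of $\alpha\in RO(G)$ is $|\alpha|$, and $\alpha$ is \emph{orientable} if $G$ acts trivially on $\tH_{|\alpha|}(S^\alpha;k)$. This is automatic for $p=2$. A homomorphism $\mu$ from a group to $k^\times$ defines a one-dimensional module $k_\mu$.

If $P=e$, then $\undk\cong\overk$ and both theorems follow from Lemma \ref{lem:selfdual}. We therefore assume elsewhere that $p$ is a prime dividing $|G|$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Mackey functors and graded modules}
We refer to \cite{TW} for Mackey functors and to \cite{LM} for $RO(G)$-graded Green functors and their modules. An $\undR$-module can be viewed as a contravariant $k$-linear functor to vector spaces, defined on the full subcategory of the homotopy category of $\Hk$-modules with objects $G/H_+\wedge\Sigma^\alpha\Hk$.

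Each $\undR_\alpha(G/H)$ is finite dimensional, and $\undR$ is obtained from the case $k=\F_p$ by extension of scalars. Homogeneous elements commute up to sign, so left and right self-injectivity agree. For a representation $V$ we have $\undR_{V-i}(G/H)=\tH^i(S^V/H;k)$. The homotopy Mackey functors of an $\Hk$-module are cohomological. Hence restriction from a subgroup to one of its Sylow $p$-subgroups is injective, and the corresponding transfer is surjective.

For graded $M$ put $(M^\vee)_\alpha=\Hom_k(M_{-\alpha},k)$, interchanging restrictions and transfers if $M$ is a Mackey functor. Thus $\overk=\undk^\vee$ has value $k$ at each orbit and identity transfers. The functor $X\mapsto\Hom_k(\pi_0^GX,k)$ on $\Hk$-modules is representable. Evaluating on orbits shows that the representing object is $\Hd$, and so
\[
\undpi_\bigstar^G(\Hd)\cong\undR^\vee
\]
as $\undR$-modules. For finite $k$, the Anderson dual of $\Hk$ is $\Sigma^{-1}\Hd$ \cite[Proposition 4.2]{HMZ}.

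\subsection{Equivariant homotopy theory}\label{sec:tate}
Let $C\leq G$ have order $p$. Put $N=N_G(C)$ and $W=N/C$, and define $\chi\colon W\to\F_p^\times$ by $gcg^{-1}=c^{\chi(g)}$. For odd $p$ set
\[
f_C=\text{the order of the character }\chi^2.
\]
The subgroup $\pm\chi(W)$ of $\F_p^\times$ has order $2f_C$. If $\lambda$ is a nontrivial complex linear character of $C$, then $\sum_{a\in\pm\chi(W)}\lambda^a$ is the character of a real representation $L_C$ of $C$. It is $N$-invariant, has dimension $2f_C$, and has no nonzero fixed vectors.

For an $\Hk$-module $X$, the fixed points $X^C$, the geometric fixed points $\Phi^CX$ and the Tate construction $X^{tC}$ are objects of the derived category $D(kW)$. There is a cofiber sequence $X_{hC}\to X^C\to\Phi^CX$, and the maps $X^C\to X^{hC}$ and $\Phi^CX\to X^{tC}$ have equivalent cofibers \cite{GM}. In particular $X^C\simeq\Phi^CX$ if the underlying spectrum $X^e$ is zero.

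For $\alpha\in RO(G)$ let $\epsilon_\alpha\colon W\to k^\times$ be the orientation character of $\alpha^C$. Since $S^\alpha$ is dualizable, there are compatible equivalences
\begin{equation}\label{eq:shift}
\Phi^C(\Sigma^\alpha X)\simeq\Sigma^{|\alpha^C|}\Phi^CX\otimes k_{\epsilon_\alpha},\qquad
(\Sigma^\alpha X)^{tC}\simeq\Sigma^{|\alpha^C|}X^{tC}\otimes k_{\epsilon_\alpha}.
\end{equation}

Let $T=k^{tC}\in D(kW)$. Each group $\pi_iT=\widehat H^{-i}(C;k)$ is one-dimensional, and $W$ acts on $\pi_{2j}T$ and on $\pi_{2j+1}T$ by $\chi^j$. We write $\tau_{[a,b]}T$ for the Postnikov section with homotopy in degrees $a,\dots,b$.

\begin{lem}\label{lem:tate}
Let $\alpha\in RO(G)$.
\begin{enumerate}[\upshape (a)]
\item The map $\Phi^C(\Sigma^\alpha\Hk)\to(\Sigma^\alpha\Hk)^{tC}$ is the $|\alpha^C|$-connective cover.
\item The map $\Phi^C\Hd\to(\Hd)^{tC}=T$ is the $2$-connective cover.
\item If $\alpha$ is orientable and $|\alpha|=0$, then $T\simeq\Sigma^{|\alpha^C|}T\otimes k_{\epsilon_\alpha}$ in $D(kW)$.
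\end{enumerate}
\end{lem}

\begin{proof}
For (a), we may take $\alpha=0$ by \eqref{eq:shift}. Then $\Phi^C\Hk$ is connective, and the cofiber of the unit $k\to k^{hC}$ lies in degrees $\leq-1$. For (b), the map $k_{hC}\to(\Hd)^C=k$ is the transfer on $\pi_0$, which is an isomorphism. So $\Phi^C\Hd$ lies in degrees $\geq2$, while the cofiber of $(\Hd)^C\to k^{hC}$ lies in degrees $\leq1$. In (c), the object of $D(kG)$ underlying $\Sigma^\alpha\Hk$ is the trivial module $k$. Its Tate construction is therefore $T$, and we apply \eqref{eq:shift}.
\end{proof}

\subsection{Real representations}
Call $\eta\in RO(P)$ \emph{stable} if its character takes equal values on elements of $P$ that are conjugate in $G$. The next lemma is an application of the induction theorems of Brauer and Solomon \cite[Chapter 8]{Isaacs}. In \cite{KKLSX} a realization theorem of Bauer serves a similar purpose.

\begin{lem}\label{lem:extend}
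Every stable $\eta\in RO(P)$ is the restriction of an orientable element of $RO(G)$.
\end{lem}

\begin{proof}
Let $\theta(g)$ be the value of $\eta$ on any element of $P$ conjugate to the $p$-part of $g$. On a nilpotent subgroup, $\theta$ is inflated from a virtual character of the Sylow $p$-subgroup. By Brauer's characterization of characters, $\theta$ is a virtual complex character of $G$. It is real valued, so $2\theta\in RO(G)$.

By Solomon's theorem, some odd multiple of the trivial character is an integral combination of characters $\Ind_H^G1$, where $H=A\rtimes S$ with $A$ cyclic of odd order and $S$ a $2$-group. By the projection formula, $\theta\in RO(G)$ will follow once $\theta|_H\in RO(H)$ for all such $H$.

If $p=2$, then $\theta|_H$ is inflated from $\theta|_S\in RO(S)$. If $p$ is odd, write $A=A_p\times A_{p'}$. Then $\theta|_H$ is inflated from $H/A_{p'}C_S(A_p)=A_p\rtimes\bar S$, where $\bar S$ is a cyclic $2$-group permuting the nontrivial linear characters of $A_p$ freely. Each nonlinear irreducible character of this quotient is induced from $A_p$, and hence from a two-dimensional real representation of the dihedral subgroup $A_p\rtimes\{\pm1\}$. So there are no quaternionic irreducible characters, and every real valued virtual character is real.

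Thus $\theta\in RO(G)$. For odd $p$, the element $\theta+\det\theta-1$ is orientable and has the same restriction to $P$.
\end{proof}

For $Q\cong C_p\times C_p$ and $\beta\in RO(Q)$, checking on irreducible representations gives Borel's formula
\begin{equation}\label{eq:borel}
\sum_{C<Q,\ |C|=p}|\beta^C|=|\beta|+p\,|\beta^Q|.
\end{equation}
We also use the following fact \cite[Corollary 6.2]{BSW}. For odd $p$, a noncyclic $p$-group contains $C_p\times C_p$. A $2$-group that is neither cyclic nor dihedral contains $C_2^3$, $C_4\times C_2$ or $Q_8$. This leads to a variant of the dimension test of \cite{KKLSX} involving only subgroups of prime order.

\begin{lem}\label{lem:dimension}
Suppose $\beta\in RO(G)$ has $|\beta|=0$ and $|\beta^C|=2$ for every $C\leq G$ of order $p$. Then \textup{(I)} or \textup{(II)} holds.
\end{lem}

\begin{proof}
Let $p$ be odd. Since $p\nmid 2(p+1)$, formula \eqref{eq:borel} shows that $P$ is cyclic. Let $C\leq P$ have order $p$. The group $\chi(W)$ freely permutes the nontrivial linear characters of $C$ and preserves their multiplicities in $\beta\otimes\CC$. These multiplicities add up to $-2$, so $|\chi(W)|\leq2$. The group $N_G(P)/C_G(P)$ has order prime to $p$ and so acts faithfully on $C$. This gives (I).

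Let $p=2$. The character of $\beta$ is $4$ on each involution. A subgroup $C_2^3$ would have fixed points of dimension $28/8$, which is impossible. For a subgroup $Q_8$, the $(-1)$-eigenspace of the central involution would have dimension $-2$, but this dimension is divisible by $4$. For a subgroup $\langle a\rangle\times\langle b\rangle\cong C_4\times C_2$, formula \eqref{eq:borel} gives $|\beta^{\langle a^2,b\rangle}|=3$. The $(-1)$-eigenspace of $a^2$ on $\beta^{\langle b\rangle}$ would then have dimension $-1$, but $a$ gives it a complex structure. So $P$ is cyclic or dihedral. In the cyclic case $N_G(P)=C_G(P)$, because $\Aut(P)$ is a $2$-group.
\end{proof}

\subsection{Two lemmas at odd primes}
In this subsection $p$ is odd and $k=\F_p$. We need the rank one case of Quillen's stratification theorem \cite{Quillen}: two injections $\Z/p\to K$ into a finite group that induce the same map on even degree cohomology $H^{\mathrm{ev}}(-;\F_p)$ are conjugate.

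\begin{lem}\label{lem:quillen}
Let $H$ be a finite group, let $D\leq H$ have order $p$, and let $\mu\colon H\to\F_p^\times$ be trivial on $C_H(D)$. Then restriction $H^*(H;k_\mu)\to H^*(D;k)$ is nonzero.
\end{lem}

\begin{proof}
Let $K=\ker\mu$ and let $t$ generate $D$. Since $C_H(D)\leq K$, the elements $gtg^{-1}$, for $g$ in a transversal of $H/K$, are pairwise nonconjugate in $K$. Each gives a ring map
\[
H^{\mathrm{ev}}(K;\F_p)\to H^{\mathrm{ev}}(\Z/p;\F_p)=\F_p[x]\xrightarrow{x\mapsto1}\F_p,
\]
and these maps are distinct by Quillen's theorem. By the Chinese remainder theorem they define an equivariant surjection onto the regular representation of $H/K$. As $|H/K|$ is prime to $p$, a $\mu^{-1}$-eigenvector of the regular representation lifts to a $\mu^{-1}$-eigenvector in $H^{\mathrm{ev}}(K;\F_p)$. All coordinates of the former are nonzero, so the lift restricts nontrivially to $D$. Finally, $H^*(H;k_\mu)=(H^*(K;k)\otimes k_\mu)^{H/K}$.
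\end{proof}

\begin{lem}\label{lem:plane}
Let $Q=\F_p^2$ and $A\leq GL(Q)$. Let $C\mapsto f_C$ be an $A$-invariant function from the lines in $Q$ to the positive divisors of $(p-1)/2$. Suppose that for each line $C$,
\begin{enumerate}[\upshape (1)]
\item every element of $A$ preserving $C$ acts on it by a scalar of order dividing $2f_C$, and
\item some $s_C\in A$ preserves $C$, acts on it by a scalar of order $f_C$, and acts trivially on $Q/C$.
\end{enumerate}
Then $F=\sum_Cf_C$ is not divisible by $p$.
\end{lem}

\begin{proof}
An element of order $p$ in $A$ would preserve one line $C$ and permute the other $p$ lines transitively, giving $F\equiv f_C\not\equiv0$. If at most two lines have $f_C>1$, then $F=p-1+a+b$ with $1\leq a,b\leq(p-1)/2$, so $p<F<2p$. We may therefore assume that $p\nmid|A|$ and that at least three lines have $f_C>1$. In particular $p\geq5$. Adjoining $-1$ to $A$ preserves the hypotheses, so assume that $A$ contains an even number $2z$ of scalars. By (1), $z$ divides every $f_C$.

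By Maschke's theorem, the stabilizer of a line in $A$ is diagonalizable. If $f_C>1$, then $s_C$ has exactly two eigenlines, namely $C$ and a pointwise fixed line $C'$. Its image in the group $\bar A=A/\text{scalars}$ has order $f_C$, and it commutes with each element of $A$ that preserves $C$ or $C'$. The group $A$ is nonabelian, since otherwise it would preserve three lines and consist of scalars. So $\bar A$ is a noncyclic subgroup of $PGL_2(\F_p)$ of order prime to $p$. Such a subgroup is dihedral, $A_4$, $S_4$ or $A_5$ \cite[Proposition 16]{Serre}.

Suppose first that every $f_C$ divides $2z$. Then $F=z(p+1+t)$, where $t$ is the number of lines with $f_C=2z$. If $p\mid F$, then $t=p-1$, and the other two lines form an $A$-invariant set $\{C_1,C_2\}$. For each of the $p-1$ lines $C$, the element $s_C$ is not scalar, so it interchanges $C_1$ and $C_2$. Hence $s_C^2$ is a scalar, necessarily $1$. Thus $z=1$ and $\det s_C=-1$. Fixing one such line $C_0$, we obtain $p-1$ distinct elements $s_{C_0}s_C$ of determinant one that preserve both $C_1$ and $C_2$. By (1) there are at most two such elements. This contradicts $p\geq5$.

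Now suppose $f_C\nmid2z$ for some $C$, so that $f_C\geq3$. Then $f_{C'}\neq f_C$, since otherwise some $s_Cs_{C'}^j$ would be a scalar of order $f_C$. So no element of $A$ interchanges $C$ and $C'$, and the image of $s_C$ is not conjugate to its inverse in $\bar A$. This forces $\bar A\cong A_4$ and $f_C=3$. Stabilizers of lines in $\bar A$ are cyclic. The lines with stabilizer of order three form two orbits of size four, those of $C$ and $C'$, and $f_{C'}=1$. The lines on which $f$ takes the value $2$ lie in orbits of size six, and there are at most six of them. Therefore $F=p+9$ or $F=p+15$. Neither is divisible by $p$, because $p\equiv1\pmod3$.
\end{proof}

\section{Self-injective rings}\label{sec:rings}

A graded ring or graded Green functor is \emph{self-injective} if it is an injective object in its category of graded modules. The following is the criterion of \cite[Lemma 3.5]{HMZ}.

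\begin{lem}[Self-duality]\label{lem:selfdual}
Let $\Lambda$ be $\undR$ or one of the rings $\undR(G/H)$. If $\Lambda^\vee$ is isomorphic as a $\Lambda$-module to a shift of $\Lambda$, then $\Lambda$ is self-injective.
\end{lem}

\begin{proof}
For a ring, $\Hom_\Lambda(M,\Lambda^\vee)\cong\Hom_k(M_0,k)$ by adjunction. For the Green functor, $\undR^\vee$ is the functor $X\mapsto\Hom_k([\Hk,X],k)$, and the Yoneda lemma gives $\Hom_{\undR}(M,\undR^\vee)\cong\Hom_k(M_0(G/G),k)$. In both cases the result is exact in $M$.
\end{proof}

In the other direction, we use two classical consequences of self-injectivity.

\begin{lem}\label{lem:uniform}
Let $\Lambda$ be $\undR$ or one of the rings $\undR(G/H)$. If $\Lambda$ is self-injective, then any finitely many nonzero submodules of $\Lambda$ have nonzero intersection.
\end{lem}

\begin{proof}
The degree zero endomorphism ring of $\Lambda$ is $k$, so $\Lambda$ is an indecomposable injective. It is thus the injective hull of each nonzero submodule, and each such submodule is essential.
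\end{proof}

Regard $R^\vee$ as a right $R$-module by $(\phi r)(s)=\phi(rs)$. Part (b) below is the dual form of the double annihilator property of principal ideals, due to Ikeda and Nakayama.

\begin{lem}\label{lem:flat}
Suppose $k$ is finite and $R$ is self-injective. All elements in the following statements are homogeneous.
\begin{enumerate}[\upshape (a)]
\item Given $\phi_1,\dots,\phi_m\in R^\vee$, there is $\psi\in R^\vee$ with $\phi_j\in\psi R$ for all $j$.
\item If $\phi\in R^\vee$ and $x\in R$ satisfy $\phi x=0$, then $\phi=\psi r$ for some $\psi\in R^\vee$ and some $r\in R$ with $rx=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), say $\phi_j$ is a functional on $R_{\alpha_j}$. These groups contain only finitely many nonzero elements $x$. By Lemma \ref{lem:uniform}, some homogeneous $y\neq0$ lies in all the corresponding ideals $Rx$. Let $\delta$ be its degree, and choose a functional $\psi$ on $R_\delta$ with $\psi(y)\neq0$. No nonzero element of $R_{\alpha_j}$ is killed by all the functionals $\psi r$ with $r\in R_{\delta-\alpha_j}$. These functionals therefore fill the dual of $R_{\alpha_j}$.

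For (b), let $J=\{r\mid rx=0\}$. If a homogeneous $y\in R$ is killed by every functional in $R^\vee J$, then $Jy=0$. The assignment $rx\mapsto ry$ is then well defined on $Rx$, and it extends to $R$ by injectivity. So $y\in xR$ and $\phi(y)=0$. Since $R$ is degreewise finite dimensional, it follows that $\phi\in R^\vee J$. Write $\phi=\sum\psi_jr_j$ with $r_j\in J$, use (a) to write $\psi_j=\psi s_j$, and take $r=\sum s_jr_j$.
\end{proof}

\section{Equivariant Anderson duality}\label{sec:duality}

\subsection{Fundamental classes}
An element of $R^\vee$ in degree $\beta$ is the same as a homotopy class of $\Hk$-module maps $\Sigma^\beta\Hk\to\Hd$.

\begin{defn}
A \emph{fundamental class} of degree $\beta$ is an $\Hk$-module map $\phi\colon\Sigma^\beta\Hk\to\Hd$ that is an equivalence on underlying spectra. We denote its cofiber by $Z_\phi$.
\end{defn}

The degree of a fundamental class is orientable and has dimension zero.

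\begin{lem}\label{lem:fundamental}
Let $V$ be a faithful representation of $P$ of dimension $d$ and determinant one. Let $\beta\in RO(G)$ be orientable with $\beta|_P=d-V$. Then $\Sigma^\beta\Hk$ is connective with $\undpi_0\cong\overk$, so Postnikov truncation gives a fundamental class of degree $\beta$.
\end{lem}

\begin{proof}
For $Q\leq P$ we have $\pi_i^Q(\Sigma^\beta\Hk)=\tH^{d-i}(S^V/Q;k)$, which vanishes for $i<0$. Connectivity follows by restriction to Sylow subgroups.

Put $M=\undpi_0(\Sigma^\beta\Hk)$. Nontrivial elements of $P$ fix subspaces of codimension at least two, so the cells of $S^V$ in dimensions $d-1$ and $d$ are free. The norm identifies the coinvariants of a free module with its invariants. Hence $\tr_e^Q\colon k=M(G/e)\to M(G/Q)$ is an isomorphism for $Q\leq P$, and by conjugation for all $p$-subgroups $Q$.

Now let $Q$ be a Sylow $p$-subgroup of $H\leq G$. Then $\tr_e^H=\tr_Q^H\tr_e^Q$ is surjective. It is also injective, because $G$ acts trivially on $M(G/e)$ and so $\res^H_Q\tr_e^H=|H:Q|\tr_e^Q$. The transfers from $e$ thus identify $M$ with $\overk$.
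\end{proof}

Taking $V=\CC[G]$ and $\beta=|V|-V$ shows that every group has a fundamental class.

\begin{lem}\label{lem:cofiber}
Let $\phi$ be a fundamental class of degree $\beta$, let $C\leq G$ have order $p$, and put $h=|\beta^C|$.
\begin{enumerate}[\upshape (a)]
\item We have $h\geq2$, and for every $\alpha\in RO(G)$,
\[
(\Sigma^\alpha Z_\phi)^C\simeq\Sigma^{|\alpha^C|}\tau_{[2,h-1]}T\otimes k_{\epsilon_\alpha}\quad\text{in }D(kW).
\]
\item Suppose $\phi$ factors through a module map $\psi\colon\Sigma^\gamma\Hk\to\Hd$. Then $\psi$ is a fundamental class and $|\gamma^C|\leq h$. If equality holds, then $Z_\phi^C\to Z_\psi^C$ is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
An underlying equivalence induces an equivalence of Tate constructions. By Lemma \ref{lem:tate}, the map $\Phi^C\phi$ is therefore a map $\tau_{\geq h}T\to\tau_{\geq2}T$ over $T$. All homotopy groups of $T$ are nonzero, so $h\geq2$, and the cofiber is $\tau_{[2,h-1]}T$. Since $Z_\phi^e\simeq0$, part (a) follows from \eqref{eq:shift}.

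In (b), the three underlying spectra have one-dimensional total homotopy, so both factors of $\phi$ are underlying equivalences. On $\Phi^C$ the first factor is a map $\tau_{\geq h}T\to\tau_{\geq|\gamma^C|}T$ over $T$, and the claims follow.
\end{proof}

\subsection{Self-duality of the spectrum}
For $k=\F_2$ the next result is proved in \cite{KKLSX}.

\begin{prop}\label{prop:selfdual}
If \textup{(I)} or \textup{(II)} holds, then $\Hd\simeq\Sigma^\beta\Hk$ as $\Hk$-modules for some $\beta\in RO(G)$.
\end{prop}

\begin{proof}
Let $V$ be given by an embedding $P\leq SO(2)$ in case (I), and $P\leq SO(3)$ in case (II). We check that $V$ is stable. In case (I), elements of $P$ that are conjugate in $G$ are conjugate in $N_G(P)$ by Burnside's fusion theorem, so they are equal or inverse. In case (II), the trace of a rotation of order at most four depends only on its order. Two $G$-conjugate elements of larger order generate the same normal cyclic subgroup $K$ of $P$. Since $\Aut(K)$ is a $2$-group and $P$ is a Sylow subgroup of $N_G(K)$, they are conjugate in $P$.

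By Lemma \ref{lem:extend}, $|V|-V$ extends to an orientable $\beta\in RO(G)$. For each $Q\leq P$ the quotient $S(V)/Q$ is a sphere of dimension $|V|-1$; see the proof of \cite[Theorem 4.10]{HMZ}. Hence $\undpi_i(\Sigma^\beta\Hk)$ vanishes for $i\neq0$ on all $p$-subgroups, and so on all subgroups. The fundamental class of Lemma \ref{lem:fundamental} is thus an equivalence.
\end{proof}

\subsection{Self-duality of the ring}
When $P$ has prime order, a fundamental class can have a nonzero cofiber that is invisible to $\pi_\bigstar^G$.

\begin{prop}\label{prop:orderp}
Suppose $p$ is odd and $|P|=p$. There is an orientable $\beta\in RO(G)$ with $\beta|_P=2f_P-L_P$, and for any such $\beta$ we have $R^\vee\cong\Sigma^\beta R$ as $R$-modules.
\end{prop}

\begin{proof}
The representation $L_P$ is stable, so Lemmas \ref{lem:extend} and \ref{lem:fundamental} provide $\beta$ and a fundamental class $\phi$ of degree $\beta$. Take $C=P$, so that $|\beta^C|=2f_P$. By Lemma \ref{lem:cofiber}(a), for each $\alpha\in RO(G)$ the $W$-module $\pi_0^P(\Sigma^\alpha Z_\phi)$ is either zero or one-dimensional with character $\chi^j\epsilon_\alpha$, where $0<j<f_P$. The square of this character is $\chi^{2j}\neq1$, so the module has no nonzero invariants. But restriction embeds $\pi_0^G(\Sigma^\alpha Z_\phi)$ in these invariants. Therefore $\pi_\bigstar^G(Z_\phi)=0$, and $\phi$ induces the required isomorphism.
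\end{proof}

\section{Eilenberg--MacLane spectra and self-injectivity}\label{sec:main}

\subsection{A local consequence of self-injectivity}
We keep the notation of Section \ref{sec:tate}. Although $\pi_\bigstar^G$ can miss the $C$-fixed points of a module, the next lemma shows that it sees their $W$-cohomology.

\begin{lem}\label{lem:detect}
Let $C\leq G$ have order $p$ and let $i\in\Z$. Put $V=m\CC[G]$ and $d=|V^C|$. For $\Hk$-modules $Z$ with $Z^e\simeq0$, there is a natural map
\[
\rho\colon\pi_{d+i}^G(S^V\wedge Z)\to\pi_i\big((Z^C)^{hW}\big).
\]
If $\undpi_jZ=0$ for all $j>b$, then $\rho$ is surjective for $m$ sufficiently large.
\end{lem}

\begin{proof}
For a finite based $N$-CW complex $X$ we have $\Phi^C(X\wedge Z)\simeq X^C\wedge Z^C$. Passing from fixed points to homotopy fixed points for $W$ gives a natural map
\[
\kappa_X\colon\pi_{d+i}^N(X\wedge Z)\to\pi_{d+i}\big((X^C\wedge Z^C)^{hW}\big).
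\]
Let $U=V^C$. This is a complex representation of $W$, so $S^U\wedge Z^C\simeq\Sigma^dZ^C$ in $D(kW)$. Define $\rho=\kappa_{S^V}\res^G_N$.

Choose $m$ so large that $d+i-1>d/2+b$. Note that $|V^H|\leq d/2$ whenever $H$ properly contains $C$. Let $A\subseteq S^U$ consist of the base point and the points whose isotropy in $N$ is larger than $C$. Since $\dim A\leq d/2$, the homotopy groups of $(A\wedge Z)^N$ and $(A\wedge Z^C)^{hW}$ vanish in degrees $d+i$ and $d+i-1$. The quotient $S^U/A$ is built from cells $W_+\wedge S^j$, on which fixed points and homotopy fixed points for $W$ agree. Hence $\kappa_{S^U}$ is an isomorphism.

Consider the $G$-map $G_+\wedge_NS^U\to S^V$. As an $N$-space its source is $S^U\vee Y$, where $Y=\bigvee_{gN\neq N}S^{gU}$. Given $y\in\pi_{d+i}^N(S^U\wedge Z)$, the Wirthm\"uller isomorphism provides a class in $\pi_{d+i}^G(G_+\wedge_NS^U\wedge Z)$ whose restriction to $N$ has the form $(y,y')$. For $g\notin N$, the points of $gU$ fixed by $C$ are fixed by the larger group $\langle C,gCg^{-1}\rangle$. Thus $\dim Y^C\leq d/2$, and the target of $\kappa_Y$ is zero. So $\rho$ sends the image of our class in $\pi_{d+i}^G(S^V\wedge Z)$ to $\kappa_{S^U}(y)$.
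\end{proof}

\begin{prop}\label{prop:vanishing}
Suppose $k=\F_p$ and $R$ is self-injective. There is an orientable $\beta\in RO(G)$ with $|\beta|=0$ such that, for every $C\leq G$ of order $p$, the number $h=|\beta^C|$ is at least $2$ and
\begin{equation}\label{eq:vanishing}
\big(\tau_{[2,h-1]}T\otimes k_{\epsilon_\alpha}\big)^{hW}\simeq0\qquad\text{for all }\alpha\in RO(G).
\end{equation}
\end{prop}

\begin{proof}
Choose a fundamental class $\phi$ whose degree $\beta$ minimizes $\sum_C|\beta^C|$, where $C$ runs over the subgroups of order $p$. This is possible because each term is at least $2$. By Lemma \ref{lem:cofiber}(b) and minimality, any factorization $\phi=\psi r$ in $R^\vee$ gives a map of cofibers $Z_\phi\to Z_\psi$ that is an equivalence on $C$-fixed points for all $C$.

We claim that each homogeneous $z\in\pi_\bigstar^G(Z_\phi)$ is killed by such a map. The boundary of $z$ is an element $x\in R$ with $\phi x=0$. By Lemma \ref{lem:flat}(b), we can write $\phi=\psi_1r$ with $rx=0$. The image of $z$ in $\pi_\bigstar^G(Z_{\psi_1})$ has zero boundary, so it comes from some $\theta\in R^\vee$. By Lemma \ref{lem:flat}(a), there is $\psi$ with $\psi_1,\theta\in\psi R$. Then $Z_\phi\to Z_{\psi_1}\to Z_\psi$ kills $z$, as claimed.

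Now apply Lemma \ref{lem:detect} to $Z=\Sigma^\alpha Z_\phi$. This module has bounded integer-graded homotopy, since virtual representation spheres are finite spectra. So $\rho$ is surjective for large $m$. By naturality and the claim, $\rho$ is also zero. Hence $(Z^C)^{hW}\simeq0$, which is \eqref{eq:vanishing} by Lemma \ref{lem:cofiber}(a).
\end{proof}

\subsection{Odd primes}
For $p=2$ it will be immediate from \eqref{eq:vanishing} that $h=2$. For odd $p$, Proposition \ref{prop:orderp} shows that larger values occur, and we need a closer analysis.

\begin{prop}\label{prop:odd}
Suppose $p$ is odd, $k=\F_p$, and $R$ is self-injective. Let $\beta$ be as in Proposition \ref{prop:vanishing} and let $C\leq G$ have order $p$.
\begin{enumerate}[\upshape (a)]
\item We have $|\beta^C|=2f_C$.
\item If $C<Q\leq G$ with $Q\cong C_{p^2}$, then $f_C=1$.
\item If $C<Q\leq G$ with $Q\cong C_p\times C_p$, then some element of $N_G(Q)\cap N_G(C)$ acts on $C$ by an automorphism of order $f_C$ and acts trivially on $Q/C$.
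\end{enumerate}
\end{prop}

\begin{proof}
Let $\Delta$ be the group of integers $|\alpha^C|$ with $\alpha\in RO(G)$ orientable and $|\alpha|=0$. As $p$ is odd, $\Delta\subseteq2\Z$. Write $h=|\beta^C|=2n\in\Delta$. Applying $\pi_h$ to the equivalence in Lemma \ref{lem:tate}(c) gives $\chi^n=\epsilon_\beta$. In particular $\chi^{2n}=1$, so $f_C\mid n$.

Let $W_0=N_0/C$ be the kernel of $\epsilon_\beta$. Then $T\simeq\Sigma^hT$ in $D(kW_0)$. For $d\in\Delta$ put $B_d=\tau_{[d+2,\,d+h-1]}T$. By Lemma \ref{lem:tate}(c), $B_d\simeq\Sigma^dB_0\otimes k_{\epsilon_\alpha}$ for some $\alpha$. Moreover $k[W/W_0]$ is $k$ or $k\oplus k_{\epsilon_\beta}$. So Shapiro's lemma and \eqref{eq:vanishing} give
\begin{equation}\label{eq:blocks}
B_d^{hW_0}\simeq0\qquad\text{for all }d\in\Delta.
\end{equation}
We will repeatedly use the following observation. Let $\Sigma^jk_\mu\to X$ be a map in $D(kW_0)$ that is nonzero on $\pi_j$. If $a\leq j\leq b$, then lifting and truncating gives a map $\Sigma^jk_\mu\to\tau_{[a,b]}X$ that is nonzero on $\pi_j$.

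\smallskip
\emph{Step 1: $n$ divides $f_C|P|/p$.}
We first show that $\Delta=h\Z$. Otherwise $\Delta$ contains an even $d$ with $-h<d<0$, and then $d+2\leq0\leq d+h-1$. The unit $k\to T$ gives a nonzero element of $\pi_0(B_d^{hW_0})$, contradicting \eqref{eq:blocks}.

The character of $2f_C-L_C$ is $N$-invariant and vanishes at the identity. It therefore extends to a class function $\theta$ on $G$ that vanishes outside the conjugates of $C$. Summing over the $G$-conjugates $C'$ of $C$ contained in $P$, we have
\[
\sum_{C'}\Ind_{C'}^P(\theta|_{C'})=\frac{|P|}{p}\,\theta|_P.
\]
This is a stable element of $RO(P)$. An orientable extension $\alpha$, given by Lemma \ref{lem:extend}, has $|\alpha|=0$ and $|\alpha^C|=2f_C|P|/p$. The latter number thus lies in $\Delta=2n\Z$.

\smallskip
\emph{Step 2: $n$ divides $p-1$.}
The object $\tau_{\leq-1}T$ is the cofiber of the unit $k\to k^{hC}$. For $q\geq1$, let $J^q\subseteq H^q(C;\F_p)$ be the image of
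\[
\pi_{-q}\big((\tau_{\leq-1}T)^{hW_0}\big)\to\pi_{-q}T.
\]
This homomorphism is induced on $\tH^{q+1}$ by the map from $\Sigma BC$ to the mapping cone of $BN_0\to BW_0$. Hence $J$ is closed under Steenrod operations.

If $q\not\equiv0,-1\pmod h$, then $-q$ lies in the range of degrees of $B_{-mh}$ for some $m\geq1$. By \eqref{eq:blocks} and the observation, $J^q=0$. On the other hand, \eqref{eq:blocks} and the cofiber sequence
\[
B_{-h}\to\tau_{\leq-1}T\to\tau_{\leq1-h}T
\]
show that $J^{h-1}=H^{h-1}(C;\F_p)^{W_0}$. This is all of $H^{h-1}(C;\F_p)$, because $\chi^n$ is trivial on $W_0$.

Write $H^*(C;\F_p)=\F_p[x]\otimes\Lambda(y)$, with $x$ the Bockstein of $y$. We have shown that $J$ contains $yx^{n-1}$, and so it contains the Bockstein $x^n$. Therefore it contains
\[
\mathcal P^1(yx^{n-1})=(n-1)yx^{n+p-2}\qquad\text{and}\qquad\mathcal P^1(x^n)=nx^{n+p-1}.
\]
At least one of these classes is nonzero. Their degrees are $2(n+p-1)-1$ and $2(n+p-1)$. Since $h$ is even, in either case $h$ divides $2(n+p-1)$, and so $n\mid p-1$.

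Steps 1 and 2 give $n\mid f_C$. Thus $n=f_C$, which proves (a).

\smallskip
\emph{Step 3: for $0<r<n$ there is a map $\iota_r\colon\Sigma^{2r}k_{\chi^r}\to B_0$ in $D(kW_0)$ that is an isomorphism on $\pi_{2r}$.}
Let $S$ be a Sylow $p$-subgroup of $N_0$. It contains $C$ as a central subgroup. Let $\lambda$ be the linear character of $C$ with first Chern class $x$. The top Chern class $\xi$ of $\Ind_C^S\lambda$ restricts to $x^{|S:C|}$ on $C$. Put $q=(n-r)|S:C|$ and consider
\[
\tr_S^{N_0}(\xi^{n-r})\in H^{2q}(N_0;k_{\chi^q}).
\]
The group $N_0$ acts trivially on $H^{2q}(C;k_{\chi^q})$. By the double coset formula, our class restricts on $C$ to $|N_0:S|\,x^q\neq0$. It therefore defines a map $\Sigma^{-2q}k_{\chi^{-q}}\to k^{hC}\to T$ in $D(kW_0)$ that is nonzero on $\pi_{-2q}$. By Step 2 we have $-q\equiv r\pmod n$. Over $W_0$, the object $T$ is $2n$-periodic and $\chi^n=1$. So we obtain a map $\Sigma^{2r}k_{\chi^r}\to T$ that is nonzero on $\pi_{2r}$, and the observation gives $\iota_r$.

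\smallskip
\emph{Step 4: centralizers.}
Let $Q$ be as in (b) or (c), and put $D=Q/C\leq W_0$. Suppose $\iota_r$ has a retraction in $D(kD)$. The composite
\[
H^*(W_0;k_{\chi^r})\to H^*(D;k)\to\pi_{2r-*}(B_0^{hD})
\]
factors through the homotopy of $B_0^{hW_0}\simeq0$, and its second map is injective. So its first map is zero. By Lemma \ref{lem:quillen}, the character $\chi^r$ is nontrivial on $C_{W_0}(D)$.

Let $Q$ be cyclic and suppose $n>1$. Then $\iota_1$ has a retraction, given by the truncation $B_0\to\Sigma^2\pi_2B_0$. Hence $\chi$ is nontrivial on $C_{W_0}(D)$. But an automorphism of $C_{p^2}$ that is trivial on the quotient of order $p$ is also trivial on the subgroup of order $p$. This contradiction proves (b).

Let $Q\cong C\times D$. Then $T$ is a complex with trivial $D$-action, so $B_0$ is a sum of shifts of $k$ in $D(kD)$. Every $\iota_r$ therefore has a retraction there. Thus the restriction of $\chi$ to $C_{W_0}(D)$ has order exactly $n$. Choose an element of $C_{W_0}(D)$ whose image under $\chi$ has order $n$. Any lift to $N_0$ has the properties in (c).
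\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:ring}
For a finite group $G$ and a field $k$, the following are equivalent:
\begin{enumerate}[\upshape (a)]
\item $R=\pi_\bigstar^G(\Hk)$ is self-injective;
\item $R^\vee\cong\Sigma^\beta R$ as $R$-modules for some $\beta\in RO(G)$;
\item one of \textup{(I)}, \textup{(II)}, \textup{(III)} holds.
\end{enumerate}
\end{thm}

\begin{proof}
For $p=2$, case (III) is contained in (I). So (c) implies (b) by Propositions \ref{prop:selfdual} and \ref{prop:orderp}, and (b) implies (a) by Lemma \ref{lem:selfdual}.

Assume (a), and let $R'$ be the corresponding ring over $\F_p$. Since $R=R'\otimes_{\F_p}k$ is free over $R'$, restriction of scalars preserves injectives. Thus $R$ and its summand $R'$ are injective $R'$-modules. We may therefore assume $k=\F_p$. Take $\beta$ as in Proposition \ref{prop:vanishing}.

Let $p=2$. If $h=|\beta^C|>2$ for some $C$ of order two, then
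\[
\pi_{h-1}\big((\tau_{[2,h-1]}T)^{hW}\big)=(\pi_{h-1}T)^W=\F_2,
\]
contradicting \eqref{eq:vanishing}. So $|\beta^C|=2$ for all such $C$, and Lemma \ref{lem:dimension} gives (I) or (II).

Let $p$ be odd, and suppose $G$ has a subgroup $Q\cong C_p\times C_p$. By Proposition \ref{prop:odd}(a) and formula \eqref{eq:borel},
\[
2\sum_{C<Q,\ |C|=p}f_C=p\,|\beta^Q|.
\]
Let $A$ be the image of $N_G(Q)$ in $GL(Q)$. The function $C\mapsto f_C$ is $A$-invariant and takes values dividing $(p-1)/2$. Hypothesis (1) of Lemma \ref{lem:plane} holds by the definition of $f_C$, and hypothesis (2) is Proposition \ref{prop:odd}(c). The lemma contradicts the displayed equation. Hence $P$ is cyclic.

If $|P|=p$, we are in case (III). Otherwise Proposition \ref{prop:odd}(b) gives $f_C=1$ for the subgroup $C<P$ of order $p$. Since $N_G(P)/C_G(P)$ acts faithfully on $C$, it has order at most two, and we are in case (I).
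\end{proof}

Self-injectivity of the Green functor is more restrictive, because it allows us to compare classes that live at different levels.

\begin{prop}\label{prop:levels}
Suppose that $\undR$ is self-injective, or that $|P|=p$ and $\undR(G/P)$ is self-injective. Then \textup{(I)} or \textup{(II)} holds.
\end{prop}

\begin{proof}
Let $M_e\subseteq\undR$ be the submodule generated by $1\in\undR_0(G/e)$. It consists of the transfers from $e$, so it is concentrated in degrees $\alpha$ with $|\alpha|=0$. By Lemma \ref{lem:fundamental}, it is nonzero at every level.

Let $C$ have order $p$. Put $V=2\CC[G]$ and $d=|V^C|$, and write $V=V^C\oplus V'$ over $C$, so that $|V'|\geq4$. The sphere $S(V')$ is free and simply connected, so $H^1(BC;k)\cong H^1(S(V')/C;k)$. Consequently a generator
\[
\tilde x\in\tH_C^{d+2}(\tE C\wedge S^V;\undk)\cong H^1(BC;k)
\]
restricts to a nonzero class $x_C\in\tH_C^{d+2}(S^V;\undk)=\undR_\delta(G/C)$, where $\delta=V-d-2$. We have $|\delta^C|=-2$. Also $|\delta|\neq0$, so $\res^C_ex_C=0$.

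We claim that $rx_C=0$ whenever $r\in\undR_\gamma(G/C)$ and $|\gamma^C|\neq0$. It suffices to show that $r\tilde x=0$. If $|\gamma^C|>0$, then $r\tilde x$ lies in $\tH^{1-|\gamma^C|}(BC;k)=0$. If $|\gamma^C|<0$, then the module map $\tE C\wedge r$ is null, since it corresponds to an element of $\pi_{|\gamma^C|}\Phi^C\Hk=0$. This proves the claim.

The submodule $M_C\subseteq\undR$ generated by $x_C$ is spanned by transfers of conjugates of the classes $rx_C$, because $\res^C_ex_C=0$. It is therefore concentrated in degrees $\alpha$ with $|\alpha^C|=-2$. Note that $M_C$ is nonzero at every conjugate of $C$. Under either hypothesis, Lemma \ref{lem:uniform} shows that $M_e\cap\bigcap_CM_C$ is nonzero in some degree $\alpha$. Now Lemma \ref{lem:dimension} applies to $\beta=-\alpha$.
\end{proof}

\begin{thm}\label{thm:green}
For a finite group $G$ and a field $k$, the following are equivalent:
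\begin{enumerate}[\upshape (a)]
\item $\undR$ is self-injective;
\item $\undR(G/H)$ is self-injective for all $H\leq G$;
\item $\Hd\simeq\Sigma^\beta\Hk$ as $G$-spectra for some $\beta\in RO(G)$;
\item condition \textup{(I)} or \textup{(II)} holds.
\end{enumerate}
When they hold, the equivalence in \textup{(c)} can be chosen to be one of $\Hk$-modules.
\end{thm}

\begin{proof}
By Proposition \ref{prop:selfdual}, (d) implies the module form of (c). This in turn implies (a) and (b) by Lemma \ref{lem:selfdual}.

If (c) holds, then $|\beta|=0$. Comparing the lowest homotopy groups of the geometric fixed points in Lemma \ref{lem:tate} gives $|\beta^C|=2$ for all $C$ of order $p$. So (d) holds by Lemma \ref{lem:dimension}.

Proposition \ref{prop:levels} shows that (a) implies (d). Finally, assume (b). By Theorem \ref{thm:ring}, either (d) holds or $|P|=p$. In the latter case Proposition \ref{prop:levels} again gives (d).
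\end{proof}

We close with some examples.

\begin{exmp}
Let $G=S_n$. For odd $p$, the ring $R$ is self-injective exactly when $n<2p$. For $p=2$, it is self-injective exactly when $n\leq5$.

For $G=S_p$ with $p$ odd, let $V$ be the reduced standard representation and $\sigma$ the sign representation. Proposition \ref{prop:orderp} applies with $\beta=p-V-\sigma$, so multiplication gives perfect pairings
\[
R_\alpha\otimes R_{V+\sigma-p-\alpha}\to R_{V+\sigma-p}\cong k.
\]
For $p\geq5$, neither $\undR$ nor the $RO(G)$-graded ring $\undR(G/C_p)$ is self-injective.
\end{exmp}

\begin{exmp}
The ring $R$ is self-injective over every field if $|G|$ is square-free. The same is true for $G=PSL_2(\F_\ell)$ with $\ell\geq5$ prime. Indeed, this group satisfies (II) at $2$, (III) at $\ell$, and (I) at all other primes. By comparison, $A_5$ is the only nonabelian simple group for which $H\underline{\Z}$ is Anderson self-dual \cite{KKLSX}.
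\end{exmp}

\begin{rem}
Bouc, Stancu and Webb \cite{BSW} proved that the cohomological Mackey algebra is Gorenstein if and only if $P$ is cyclic or dihedral. This is strictly weaker than self-injectivity of $R$. In characteristic $7$, the dihedral group of order $14$ and the nonabelian groups $C_7\rtimes C_3$ and $C_{49}\rtimes C_3$ all have Gorenstein cohomological Mackey algebras. For the first, both $\undR$ and $R$ are self-injective. For the second only $R$ is, and for the third neither is.
\end{rem}

\end{document}
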